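\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[An Onsager theorem in time]{An Onsager theorem in time for the inviscid limit of the incompressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of the three-dimensional Navier--Stokes equations with viscosity $\nu\to0$, bounded forces and a uniform bound in $L^\infty_tC^{1/3}_x$. We prove that the dissipation tends to zero on a measurable space-time set if and only if, on that set, the time increments of two velocity components, taken at fixed points of space over lags $\tau\sim\nu^{3/4}$, are $o(\tau^{1/3})$ in $L^1$. Anomalous dissipation therefore forces the Eulerian time regularity to be exactly $\frac13$. This is the exponent predicted by the sweeping argument of Tennekes, and we obtain it with no assumption of isotropy or statistical independence. For intermittent flows, uniformly H\"older continuous and with third order structure function close to the Kolmogorov one, we show that time regularity above $\frac13$ confines the dissipation to the stagnation set. In particular, steady solutions cannot obey both the zeroth law of turbulence and a uniform $C^{1/3}$ bound.
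\end{abstract}

\maketitle

\noindent\textbf{MSC (2020):} 35Q30 - 35Q31 - 76F02 - 76F05.

\section{Introduction}

We study the vanishing viscosity limit of the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_tu^\nu+(u^\nu\cdot\nabla)u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu\\
\diver u^\nu=0
\end{array}\right.
\end{equation}
in $Q=\T^3\times(0,T)$, where $\T^3=\R^3/(2\pi\Z)^3$. The viscosity $\nu\in(0,\frac12]$ runs through a sequence that tends to zero. All fields are smooth on $\overline Q$, the force is divergence free and the pressure has zero average. We always assume that, for some $h\in(0,\frac13]$ and some $M$ independent of $\nu$,
\begin{equation}\label{H}
\sup_{t}\|u^\nu(t)\|_{C^h(\T^3)}+\|f^\nu\|_{L^\infty(Q)}\le M .
\end{equation}
An \emph{inviscid limit} is a pair $(v,\mu)$ such that, along a subsequence, $u^\nu\to v$ uniformly and $\nu|\nabla u^\nu|^2\rightharpoonup\mu$ as measures on $Q$. Such pairs exist under \eqref{H}, and $v$ is a H\"older continuous weak solution of the forced Euler equations. One speaks of anomalous dissipation, or of the zeroth law of turbulence, when $\mu\neq0$. We denote increments in space and in time by
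\[
\delta_yu(x,t)=u(x+y,t)-u(x,t),\qquad \delta^\tau u(x,t)=u(x,t+\tau)-u(x,t),
\]
where the latter is set to zero if $t+\tau>T$.

According to Kolmogorov \cite{K41} and Onsager \cite{On}, turbulent flows dissipate anomalously and their increments in space have size $|y|^{1/3}$. The role of this exponent is well understood. Euler flows with more than one third of a spatial derivative conserve the energy \cite{CET}, uniform bounds of the same type give $\mu=0$ \cite{DE}, and below the threshold convex integration produces dissipative Euler flows \cite{Is18,BDSV}. We refer to \cite{DDII,WWY} for intermittent and anisotropic refinements and to \cite{Dr} for a survey.

Less is known about the time variable. De Rosa and Haffter \cite{DH} showed that a non-conservative $C^h$ solution of the unforced Euler equations is singular on a set of times of dimension at least $\frac{2h}{1-h}$. Isett \cite{Is13} showed that spatial regularity implies the same regularity in time (see also \cite{CD}); for \eqref{NS} this takes the form
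\begin{equation}\label{timeH}
\|\delta^\tau u^\nu\|_{L^\infty(Q)}\le C(\tau+\nu)^h .
\end{equation}
The first result counts the singular times through the variation of the total energy, which may be constant in a driven flow. The second is only an upper bound on the increments. This leaves the question of \emph{how rough in time a dissipating flow has to be}, and even of whether it has to depend on time at all.

The question has a long history in physics, because a probe at rest records a time series, which is converted into spatial information through Taylor's hypothesis \cite{Ta}. Kolmogorov's dimensional analysis gives $|\delta^\tau u|\sim\tau^{1/2}$. Tennekes \cite{Te} objected that the large eddies sweep the small ones past the probe, which gives $|\delta^\tau u|\sim\tau^{1/3}$ down to $\tau\sim\nu^{3/4}$; see \cite{YOS,CK} for the subsequent debate. His argument takes for granted that the small eddies vary in the direction in which they are swept. If they were aligned with the large scale velocity, as they are in a steady flow, the probe would not see them. Our first result says that such an alignment is incompatible with dissipation.

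\begin{theorem}\label{t:K41}
Assume \eqref{H} with $h=\frac13$ and let $E\subset Q$ be measurable. The following are equivalent, all limits being taken as $\nu\to0$.
\begin{itemize}
\item[(i)] $\displaystyle\nu\int_E|\nabla u^\nu|^2\,dx\,dt\to0$.
\item[(ii)] For every $\kappa\in(0,1]$, with $\tau=\kappa\nu^{3/4}$, one has $\displaystyle\tau^{-1/3}\int_E|\delta^\tau u^\nu|\,dx\,dt\to0$.
\item[(iii)] For every $\kappa\in(0,1]$, with $\tau=\kappa\nu^{3/4}$, one has $\displaystyle\tau^{-1/3}\int_E\big(|\delta^\tau u_1^\nu|+|\delta^\tau u^\nu_2|\big)\,dx\,dt\to0$.
\end{itemize}
\end{theorem}

Thus the set where energy is dissipated coincides with the set where \eqref{timeH} is saturated, and two components of the velocity are enough to locate it. Taking $E=Q$ we see that, if the zeroth law holds, no uniform bound $\|\delta^\tau(u_1^\nu,u_2^\nu)\|_{L^p}=o(\tau^{1/3})$ is possible, for any $p\geq 1$. In this sense the exponent of Tennekes is the correct one and the exponent $\frac12$ is excluded. We expect that a single time series carries the same information.

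\begin{conjecture}\label{conj}
Theorem \ref{t:K41} remains true if in {\rm(iii)} only $u_1^\nu$ is kept.
\end{conjecture}

Real turbulence is intermittent, so that \eqref{H} is expected only for some $h<\frac13$. The third order structure function, on the other hand, is observed to stay close to the Kolmogorov prediction. Our second result covers this situation.

\begin{theorem}\label{t:int}
Let $0<h\le\frac13<\alpha\le1$, and set $a=\min\{\alpha-\frac13,\frac h4\}$ and $\sigma=\frac13-\frac a{600}$. Assume \eqref{H} and
\begin{align}
\|\delta_yu^\nu\|_{L^3(Q)}&\le M|y|^\sigma\qquad\forall y\in\R^3,\label{S}\\
\|\delta^\tau u^\nu\|_{L^3(Q)}&\le M\tau^\alpha\qquad\ \ \forall\tau>0.\label{Tm}
\end{align}
Then for every compact interval $I\subset(0,T)$ there is $C$, independent of $\nu$, such that
\[
\nu\int_I\int_{\T^3}|u^\nu|^2\,|\nabla u^\nu|^2\,dx\,dt\le C\nu^{a/250}.
\]
In particular, for every inviscid limit, $\mu$ is concentrated on the stagnation set $\{v=0\}$.
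\end{theorem}

The spatial regularity in \eqref{S} is strictly below the Onsager threshold, and $h$ may be arbitrarily small. The numerical constants are not optimized. For time independent solutions the assumptions on the time increments hold trivially, and we obtain the following.

\begin{corollary}\label{c:steady}
Let $u^\nu$ and $f^\nu$ be independent of time and satisfy \eqref{H}.
\begin{itemize}
\item[(a)] If $h=\frac13$, then $\nu\int_{\T^3}|\nabla u^\nu|^2\,dx\to0$.
\item[(b)] If \eqref{S} holds with $\sigma=\frac13-\frac h{2400}$ and $(v,\mu)$ is an inviscid limit with $\mu\ne0$, then
\[
\mathcal H^{2+3h}\big(\{x\in\T^3:v(x)=0\}\big)>0 .
\]
\end{itemize}
\end{corollary}

Like the rigid half of Onsager's conjecture, these are statements about sequences that satisfy given uniform bounds. We do not construct dissipating sequences; for examples with forcing, in other classes, see \cite{BDL,BCCDS}. Our conclusions on time regularity concern the sequence $u^\nu$, and we make no claim about the time regularity of the limit $v$.

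The viscosity is essential in the proofs, as it is in the two-dimensional result \cite{CLNS}. Three ingredients are borrowed. Lemma \ref{l:const} is a localized, one-component form of Constantin's estimate on the gradient of the vorticity \cite{Co}. Controlling first the vorticity along a distinguished direction, and then the rest of the gradient, is a strategy from the regularity theory at fixed viscosity (see \cite{CZZ}, and \cite{KZ} for criteria in one direction). The bounds on material derivatives in Appendix \ref{a:LP} follow \cite{CET,Is13}.

\section{Outline of the proof and main propositions}

The proof has two steps. In the \emph{sweeping step} we show that a flow which is too regular in time dissipates nothing through its derivative along the streamlines. In the \emph{rigidity step} we show that a flow with a nearly Onsager critical bound cannot dissipate through the two remaining directions alone. The streamlines have no direction at stagnation points, which are treated separately.

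\subsection{Notation and a priori bounds}
We drop the superscript $\nu$. The letter $I$ denotes a compact subinterval of $(0,T)$, and $\|\cdot\|_p$, $\|\cdot\|_{p,I}$ are the norms of $L^p(Q)$ and $L^p(\T^3\times I)$. Integrals with no domain are over $Q$. The constants in $\lesssim$ may depend on $M$, $T$, $I$ and the exponents, but never on $\nu$ or on the frequency. For $\lambda\in\{1,2,4,\dots\}$, $g_\lambda$ is the spatial Littlewood--Paley block of $g$ (see Appendix \ref{a:LP}). We set
\[
\eta=\nu^{3/4},\qquad G_{ij}=\nu^{1/2}\partial_ju_i,\qquad w=\nu^{1/2}\curl u .
\]
Thus $\eta$ is the Kolmogorov length, $\nu^{1/2}=\eta^{2/3}$, the dissipation is $|G|^2$, and $Ge=\nu^{1/2}(e\cdot\nabla)u$ for any vector $e$. The energy balance and \eqref{H} give $\|G\|_2\lesssim1$.

\begin{proposition}\label{p:apriori}
Under \eqref{H}, the estimate \eqref{timeH} holds, $\sup_t\|p(t)\|_{C^{2h}}\lesssim1$, and
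\begin{equation}\label{Gr}
\|G_\lambda\|_{r,I}\lesssim(\eta\lambda)^{-1}\qquad\text{for every }1<r<\tfrac43 .
\end{equation}
If $h=\frac13$, then moreover
\begin{equation}\label{G3}
\|G_\lambda\|_{3,I}\lesssim\min\big\{(\eta\lambda)^{2/3},(\eta\lambda)^{-1/36}\big\},\qquad\text{and hence}\quad\|G\|_{3,I}\lesssim1 .
\end{equation}
\end{proposition}

The first two bounds are proved in Appendix \ref{a:LP}, and the others in Section \ref{s:const}.

\subsection{Sweeping step}
The next two propositions are proved in Section \ref{s:sweep}.

\begin{proposition}\label{p:sweepK}
In the setting of Theorem \ref{t:K41}, let $E\subset\T^3\times I$. Then {\rm(i)} implies {\rm(ii)}, and {\rm(iii)} implies $\|Gu\|_{L^2(E)}\to0$.
\end{proposition}

\begin{proposition}\label{p:sweepI}
Under the assumptions of Theorem \ref{t:int}, $\|Gu\|_{2,I}\lesssim\eta^{a/2}$.
\end{proposition}

\subsection{Rigidity step}\label{s:rigid-outline}
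We call a smooth function or vector field $F$, possibly depending on $\nu$, \emph{slow} if
\[
|F|\lesssim1,\qquad|\nabla F|^2+|\nabla^2F|+|\partial_tF|\lesssim\nu^{-1/4}.
\]
Products of slow functions are slow. We consider two cases, and attach to each a loss factor $L\geq 1$:
\begin{equation}\label{L}
L=1\ \text{ if $h=\tfrac13$};\qquad L=\nu^{-d}\ \text{ if \eqref{S} holds with $\sigma=\tfrac13-d$, \ $0<d<\tfrac13$}.
\end{equation}

\begin{proposition}\label{p:rigid}
Assume \eqref{H} and one of the two cases in \eqref{L}. Let $0\le\chi\le1$ be slow and supported in $\T^3\times I$, and let $e$ be a unit vector field which is slow on a neighbourhood of $\supp\chi$. Then
\[
\|\chi G\|_2\lesssim L^{6/5}\big(\|\chi\,Ge\|_2+\nu^{1/4}\big)^{1/25}.
\]
\end{proposition}

This is proved in Section \ref{s:rigid}. We will apply it with the following choices. Let $\ell=\nu^{1/20}$ and let $\bar u$ be the mollification of $u$ in space at scale $\ell$. By \eqref{H}, \eqref{NS} and the bound on the pressure,
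\[
|u-\bar u|\lesssim\ell^h,\qquad|\nabla\bar u|\lesssim\ell^{-1},\qquad|\nabla^2\bar u|+|\partial_t\bar u|\lesssim\ell^{-2}.
\]
Fix a smooth $\Psi:\R^3\to[0,1]$ which vanishes on $B_1$ and equals $1$ outside $B_2$. For $\ell\le m\le1$ set
\begin{equation}\label{direction}
\psi_m=\Psi(\bar u/m),\qquad e=\bar u/|\bar u|\quad\text{on }\{|\bar u|>m/2\}.
\end{equation}
Both are slow, since $(m\ell)^{-2}\le\nu^{-1/5}$, and
\begin{equation}\label{Ge}
\psi_m|Ge|\lesssim m^{-1}\big(|Gu|+\ell^h|G|\big).
\end{equation}
For $E\subset\T^3\times I$ we denote by $\chi_E$ the space-time mollification of $\mathbf 1_E$ at scale $\ell$. It is slow, it tends to $\mathbf 1_E$ in $L^p$ for every $p<\infty$, and for small $\nu$ it is supported in a fixed compact subset of $Q$.

\subsection{The stagnation set}
By \eqref{H}, \eqref{timeH} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $u\to v$ uniformly, $f\rightharpoonup g$ weakly-$*$ in $L^\infty$ and $|G|^2\rightharpoonup\mu$. Then $p\to q$ in $L^2$ with $q\in L^\infty_tC^{2h}_x$, and $(v,q)$ solves the Euler equations with force $g$. Passing to the limit in the local energy balance of \eqref{NS} we find
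\begin{equation}\label{LEB}
\partial_t\frac{|v|^2}2+\diver\Big(\Big(\frac{|v|^2}2+q\Big)v\Big)=g\cdot v-\mu .
\end{equation}

\begin{lemma}\label{l:stag}
If $h=\frac13$, then $\mu\in L^\infty(Q)$ and $\mu=0$ almost everywhere on $Z=\{v=0\}$.
\end{lemma}

\begin{proof}
We represent $\mu$ as a limit of energy fluxes, as in \cite{CET,DR}. In this proof a subscript $s$ denotes mollification in space at scale $s$, and $R^s=(v\otimes v)_s-v_s\otimes v_s$. We have
\[
\partial_t\frac{|v_s|^2}2+\diver\Big(\Big(\frac{|v_s|^2}2+q_s\Big)v_s+R^sv_s\Big)=g_s\cdot v_s+\nabla v_s:R^s .
\]
Comparing with \eqref{LEB}, we see that $\Pi_s=-\nabla v_s:R^s$ tends to $\mu$ in distributions as $s\to0$. Since $|R^s|\lesssim s^{2/3}$ and $|\nabla v_s|\lesssim s^{-2/3}$, the convergence is weak-$*$ in $L^\infty$. If $(x,t)\in Z$, then $|v(\cdot,t)|\lesssim s^{1/3}$ on $B_s(x)$, and so
\[
|\Pi_s(x,t)|\lesssim s^{-3}\,\big|\{y\in B_s(x):v(y,t)\ne0\}\big| .
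\]
By the Lebesgue density theorem this tends to zero almost everywhere on $Z$. Hence $\int_Z\mu=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:K41}}
By the energy balance and \eqref{timeH}, the dissipation in a time interval of length $t_0$ is $\lesssim(t_0+\nu)^{1/3}$. Again by \eqref{timeH}, $\tau^{-1/3}|\delta^\tau u|$ is bounded as soon as $\tau\ge\nu$. The times close to $0$ and $T$ are therefore negligible in (i)--(iii), and we may assume $E\subset\T^3\times I$.

Proposition \ref{p:sweepK} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Assume (iii). It is enough to prove (i) along any subsequence which has an inviscid limit $(v,\mu)$. By Proposition \ref{p:sweepK} and \eqref{G3}, we have $\|\chi_EGu\|_2\to0$. Fix $m\in(0,1)$, and let $\chi=\chi_E\psi_m$, with $\psi_m$ and $e$ as in \eqref{direction}. Then $\|\chi Ge\|_2\to0$ by \eqref{Ge}, and Proposition \ref{p:rigid} with $L=1$ gives $\|\chi G\|_2\to0$. For small $\nu$ we have $\psi_m=1$ on $\{|v|>3m\}$. Using \eqref{G3} once more, we conclude that
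\[
\int_{E\cap\{|v|>3m\}}|G|^2\to0 .
\]
By \eqref{G3}, $|G|^2$ converges to $\mu$ weakly in $L^{3/2}(\T^3\times I)$. Since $m$ is arbitrary, $\mu=0$ almost everywhere on $E\cap\{v\neq0\}$. By Lemma \ref{l:stag} the same is true on all of $E$, and $\int_E|G|^2\to\int_E\mu=0$.\qed

\subsection{Proof of Theorem \ref{t:int}}
Let $0\le\chi_0\le1$ be a function in $C_c^\infty(0,T)$ which equals $1$ on $I$. Take $m=\nu^{a/10}$, $\chi=\chi_0\psi_m$ and $e$ as in \eqref{direction}. Both $\eta^{a/2}$ and $\ell^h$ are at most $\nu^{a/5}$. Hence \eqref{Ge} and Proposition \ref{p:sweepI}, applied on an interval containing $\supp\chi_0$, give $\|\chi Ge\|_2\lesssim\nu^{a/10}$. By Proposition \ref{p:rigid} with $L=\nu^{-a/600}$,
\[
\|\chi G\|_2^2\lesssim\nu^{-a/250}\,\nu^{a/125}=\nu^{a/250}.
\]
At the points of $\T^3\times I$ where $\chi\ne1$ we have $|\bar u|\le2m$, and so $|u|\lesssim m$. Therefore
\[
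\int_I\int_{\T^3}|u|^2|G|^2\lesssim\|\chi G\|_2^2+m^2\lesssim\nu^{a/250}.
\]
In the limit this gives $|v|^2\mu=0$.\qed

\subsection{Proof of Corollary \ref{c:steady}}
Part (a) is Theorem \ref{t:K41} with $E=Q$. In (b), $\mu=\mu_0\otimes dt$ for a nonzero measure $\mu_0$ on $\T^3$. By Theorem \ref{t:int} with $\alpha=1$, this measure is concentrated on $Z_0=\{x:v(x)=0\}$. Let $x_0\in Z_0$ and $s\le1$. Since $\diver v=0$, we may replace $q$ by $q-q(x_0)$ in \eqref{LEB}. Testing with a cutoff between $B_s(x_0)$ and $B_{2s}(x_0)$ we find
\[
\mu_0(B_s(x_0))\lesssim s^{2+3h}+s^{3+h}\lesssim s^{2+3h}.
\]
Summing over an arbitrary fine covering of $Z_0$ gives $0<\mu_0(Z_0)\lesssim\mathcal H^{2+3h}(Z_0)$.\qed

\subsection{Gap with the conjecture}
The number of components matters only in Lemma \ref{l:third}. There we use that the normalized increment $W=\nu^{-1/4}\delta^\tau u$ draws its energy from the term $W\cdot GW$. If two components of $W$ are negligible, incompressibility makes this term a total derivative. If only one is negligible, $W$ is essentially a planar divergence free field, which can draw energy from the planar strain, and we know of no substitute for the cancellation.

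\section{Rigidity step: Proof of Proposition \ref{p:rigid}}\label{s:rigid}

In Sections \ref{s:const} and \ref{s:interp}, $B$ is a slow vector field supported in $\T^3\times I$, and
\[
\varphi=B\cdot w,\qquad X=\big(\|B\cdot Gw\|_1+\nu^{1/4}\big)^{1/2}.
\]
Thus $\varphi$ is a component of the vorticity and $X$ measures its stretching. Note that $\nu^{1/8}\le X\lesssim1$.

\subsection{The gradient of one vorticity component}\label{s:const}

\begin{lemma}\label{l:const}
For every $1<r<\frac43$ we have $\|\eta\nabla\varphi\|_r\lesssim X$.
\end{lemma}

\begin{proof}
The vorticity equation reads $(\partial_t+u\cdot\nabla-\nu\Delta)w=\nu^{-1/2}Gw+\nu^{1/2}\curl f$. We take its scalar product with $\nu^{1/2}B$ and use
\[
B\cdot\Delta w=\Delta\varphi-2\partial_k(\partial_kB\cdot w)+\Delta B\cdot w,\qquad B\cdot\curl f=\diver(f\times B)+f\cdot\curl B .
\]
Since $\nu^{3/2}=\eta^2$, we obtain
\begin{equation}\label{eqphi}
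\nu^{1/2}(\partial_t+u\cdot\nabla)\varphi-\eta^2\Delta\varphi=F+\eta\diver H,
\end{equation}
where
\begin{align*}
F&=B\cdot Gw+\nu f\cdot\curl B+\nu^{1/2}w\cdot(\partial_t+u\cdot\nabla+\nu\Delta)B,\\
H_k&=\nu^{1/4}(f\times B)_k-2\eta\,\partial_kB\cdot w .
\end{align*}
As $B$ is slow and $\|w\|_2\lesssim 1$, we have $\|F\|_1+\|H\|_2^2\lesssim X^2$.

Let $\gamma=\frac4r-3>0$ and define $\beta$ by $\beta(0)=\beta'(0)=0$ and $\beta''(z)=(1+|z|)^{-1-\gamma}$. Then $|\beta'|\le1/\gamma$ and $0<\beta''\le1$. We multiply \eqref{eqphi} by $\beta'(\varphi)$ and integrate over $Q$. The transport term disappears, because $\diver u=0$ and $\beta(\varphi)$ has compact support in time. What remains is
\[
\int\beta''(\varphi)|\eta\nabla\varphi|^2=\int\beta'(\varphi)F-\int\beta''(\varphi)\,\eta\nabla\varphi\cdot H ,
\]
and Young's inequality gives $\int\beta''(\varphi)|\eta\nabla\varphi|^2\lesssim X^2$. Finally $(1+\gamma)\frac r{2-r}=2$, so H\"older's inequality yields
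\[
\|\eta\nabla\varphi\|_r\le\Big(\int\beta''(\varphi)|\eta\nabla\varphi|^2\Big)^{\frac12}\Big(\int(1+|\varphi|)^2\Big)^{\frac{2-r}{2r}}\lesssim X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{Gr} and \eqref{G3}]
Let $B$ be a constant vector times a fixed cutoff in time, supported in a slightly larger interval and equal to $1$ on $I$. Lemma \ref{l:const} gives $\|\eta\nabla w\|_{r,I}\lesssim1$. Since $G=\nabla(-\Delta)^{-1}\curl w$, we have $\|G_\lambda\|_{r,I}\lesssim\lambda^{-1}\|\nabla w\|_{r,I}$, which proves \eqref{Gr}. If $h=\frac13$, then $\|G_\lambda\|_\infty\lesssim(\eta\lambda)^{2/3}$. Interpolating this with \eqref{Gr} for $r=\frac54$, we bound $\|G_\lambda\|_{3,I}$ by $\eta\lambda$ to the power $\frac7{12}\cdot\frac23-\frac5{12}=-\frac1{36}$.
\end{proof}

\subsection{Interpolation with the Onsager bound}\label{s:interp}
For $1<r<\frac43$ and $p\in\{3,\infty\}$ define $\theta_p$ by $\frac12=\frac{\theta_p}p+\frac{1-\theta_p}r$. Then $\theta_\infty<\frac12$, and
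\[
\theta_3\downarrow\tfrac35,\qquad\theta_\infty\downarrow\tfrac13\qquad\text{as }r\uparrow\tfrac43 .
\]
Let $F$ be any function with $\|F\|_r\lesssim X(\eta\lambda)^{-1}$, and let $b\in\R$. By H\"older's inequality,
\begin{align}
\|F\|_3\lesssim(\eta\lambda)^{2/3}\lambda^b\quad&\Longrightarrow\quad\|F\|_2\lesssim\lambda^{b\theta_3}(\eta\lambda)^{\frac53\theta_3-1}X^{1-\theta_3},\label{int3}\\
\|F\|_\infty\lesssim\nu^{1/2}\lambda^{1-h}\quad&\Longrightarrow\quad\|F\|_2\lesssim(\nu\lambda^{1+h})^{-\theta_\infty}(\eta\lambda)^{3\theta_\infty-1}X^{1-\theta_\infty}.\label{intinf}
\end{align}
The power of $\eta\lambda$ in \eqref{int3} tends to zero as $r\uparrow\frac43$. This is why we do not need to know the scale at which the energy is dissipated.

Let $\Lambda$ be defined by $\nu\Lambda^{1+h/2}=1$, so that $\eta^{-1}\le\Lambda\le\nu^{-1}$. If $\lambda>\Lambda$, then $\nu\lambda^{1+h}\ge\lambda^{h/2}$. For $r$ close enough to $\frac43$, \eqref{intinf} therefore gives
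\begin{equation}\label{tail}
\lambda>\Lambda,\quad\|F\|_\infty\lesssim\nu^{1/2}\lambda^{1-h}\quad\Longrightarrow\quad\|F\|_2\lesssim\lambda^{-h/8}X^{2/5}.
\end{equation}
All three implications also hold with $X$ replaced by $1$ and with the norms taken on $\T^3\times I$.

\begin{lemma}\label{l:interp}
In both cases of \eqref{L},
\[
\|B\cdot w\|_2\lesssim LX^{2/5}=L\big(\|B\cdot Gw\|_1+\nu^{1/4}\big)^{1/5}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:const}, $\|\varphi_\lambda\|_r\lesssim X(\eta\lambda)^{-1}$. Next, write
\[
\varphi=\nu^{1/2}\big(\diver(u\times B)+u\cdot\curl B\big)
\]
and recall that $|\nabla B|\lesssim\nu^{-1/8}$. The spatial average of $\varphi$ is $O(\nu^{3/8})$, and $\|\varphi_\lambda\|_\infty\lesssim\nu^{1/2}\lambda+\nu^{3/8}$. The average and the blocks with $\lambda<\nu^{-1/4}$ thus contribute $O(\nu^{1/4})$ to $\|\varphi\|_2$, which is acceptable. For $\lambda\ge\nu^{-1/4}$ we have $\lambda^{2/3}\ge\nu^{-1/8}$. Since $|\delta_y(u\times B)|\lesssim|\delta_yu|+\nu^{-1/8}|y|$, for these frequencies
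\begin{equation}\label{phiblocks}
\|\varphi_\lambda\|_\infty\lesssim\nu^{1/2}\lambda^{1-h},\qquad\text{and under \eqref{S}}\quad\|\varphi_\lambda\|_3\lesssim\nu^{1/2}\lambda^{1-\sigma}=(\eta\lambda)^{2/3}\lambda^d .
\end{equation}

Suppose that $h=\frac13$. Then $\nu\lambda^{1+h}=(\eta\lambda)^{4/3}$, and \eqref{phiblocks} and \eqref{intinf} give
\[
\|\varphi_\lambda\|_2\lesssim\min\big\{(\eta\lambda)^{2/3},\ (\eta\lambda)^{\frac53\theta_\infty-1}X^{1-\theta_\infty}\big\}.
\]
We use the first bound for $\eta\lambda\le X^{3/5}$ and the second one otherwise. Both sums are geometric, and both are $\lesssim X^{2/5}$.

Suppose now that \eqref{S} holds. Choose $r$ so that \eqref{tail} holds and $\iota=\theta_3-\frac35\le\frac d{15}$. By \eqref{tail}, the blocks with $\lambda>\Lambda$ contribute $O(X^{2/5})$. If $\nu^{-1/4}\le\lambda\le\Lambda$, we use \eqref{int3} with $b=d$. As $\lambda\le\nu^{-1}$ and $X\ge\nu$, we get
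\[
\|\varphi_\lambda\|_2\lesssim\nu^{-\frac35d-3\iota}X^{2/5}\le\nu^{-\frac45d}X^{2/5}.
\]
There are $O(\log\frac1\nu)$ such blocks, so their sum is $\lesssim\nu^{-d}X^{2/5}$.
\end{proof}

\subsection{From one direction to the full gradient}
Set $D=\|\chi Ge\|_2+\nu^{1/4}$, so that $\nu^{1/4}\le D\lesssim1$. Let $G_\perp=PGP$, where $P=\mathrm{Id}-e\otimes e$. We use the identities of Appendix \ref{a:matrix} with $A=G$, for which $\omega=w$.

\emph{The vorticity along $e$.} By \eqref{m1}, $\|\chi e\cdot Gw\|_1\le\|w\|_2\|\chi Ge\|_2\lesssim D$. Lemma \ref{l:interp} with $B=\chi e$ gives
\[
\|\chi\,e\cdot w\|_2\lesssim LD^{1/5}.
\]

\emph{The gradient in the plane orthogonal to $e$.} By \eqref{m5} and an integration by parts, every slow matrix field $N$ satisfies
\begin{equation}\label{null}
\Big|\int N:\cof G\Big|\lesssim\nu^{1/2}\|\nabla N\|_\infty\|u\|_2\|G\|_2\lesssim\nu^{3/8}.
\end{equation}
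We multiply \eqref{m2} by $\chi^2$, integrate, and use \eqref{null} with $N=\chi^2e\otimes e$. This gives
\[
\|\chi G_\perp\|_2\lesssim\|\chi Ge\|_2+\|\chi\,e\cdot w\|_2+\nu^{3/16}\lesssim LD^{1/5}.
\]

\emph{The full vorticity.} By \eqref{m3} the whole stretching term is now small:
\[
\|\chi Gw\|_1\lesssim\|G\|_2\big(\|\chi Ge\|_2+\|\chi G_\perp\|_2\big)\lesssim LD^{1/5}.
\]
We apply Lemma \ref{l:interp} again, with $B$ equal to $\chi$ times each of the coordinate vectors, and find $\|\chi w\|_2\lesssim L^{6/5}D^{1/25}$. Finally, \eqref{m4} and \eqref{null} with $N=\chi^2\,\mathrm{Id}$ give
\[
\|\chi G\|_2\lesssim\|\chi w\|_2+\nu^{3/16}\lesssim L^{6/5}D^{1/25}.
\]
This proves Proposition \ref{p:rigid}.\qed

\section{Sweeping step: Proof of Propositions \ref{p:sweepK} and \ref{p:sweepI}}\label{s:sweep}

Let $S_\lambda=(\partial_t+u\cdot\nabla)u_\lambda$, which is estimated in Lemma \ref{l:LP}. Integrating in time we get, for $t+\tau\le T$,
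\begin{equation}\label{taylor0}
\delta^\tau u_\lambda(t)=\int_0^\tau\big(S_\lambda-u\cdot\nabla u_\lambda\big)(t+s)\,ds .
\end{equation}
Solving for the convective term at time $t$ gives an exact form of Taylor's hypothesis:
\begin{equation}\label{taylor}
u\cdot\nabla u_\lambda=-\frac{\delta^\tau u_\lambda}\tau+\frac1\tau\int_0^\tau\Big(S_\lambda(t+s)-\delta^su\cdot\nabla u_\lambda(t+s)-u\cdot\nabla\delta^su_\lambda\Big)\,ds .
\end{equation}

\subsection{Proof of Proposition \ref{p:sweepI}}
Let $t_0$ be the distance of $I$ from $T$. For $\lambda\le\Lambda$ we take $\tau=t_0/\lambda$ in \eqref{taylor} and estimate each term in $L^3(\T^3\times I)$. By \eqref{Tm} and the boundedness of $u$, the three terms that contain a time increment are $\lesssim\lambda^{1-\alpha}\le\lambda^{2/3-a}$. Since $\nu\lambda\le\lambda^{-h/2}$ and $\frac13-\sigma\le\frac h4$, the bound \eqref{S3} gives
\[
\|S_\lambda\|_3\lesssim\lambda^{1-\sigma-h/2}\le\lambda^{2/3-a}.
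\]
Multiplying by $\nu^{1/2}$ and recalling \eqref{Gr}, we have
\[
\|G_\lambda u\|_{3,I}\lesssim(\eta\lambda)^{2/3}\lambda^{-a}\quad\text{for }\lambda\le\Lambda,\qquad\|G_\lambda u\|_{r,I}\lesssim(\eta\lambda)^{-1}\quad\text{for all }\lambda .
\]
We now sum $\|G_\lambda u\|_{2,I}$ over three ranges, with $r$ close to $\frac43$.
\begin{itemize}
\item For $\lambda\le\eta^{-1}$ the $L^3$ bound alone gives a sum $\lesssim\eta^a$.
\item For $\eta^{-1}<\lambda\le\Lambda$, \eqref{int3} with $b=-a$ and $X=1$ bounds each term by $C\lambda^{-a/2}$. The sum is $\lesssim\eta^{a/2}$.
\item For $\lambda>\Lambda$ we have $\|G_\lambda u\|_\infty\lesssim\nu^{1/2}\lambda^{1-h}$, and \eqref{tail} gives a sum $\lesssim\Lambda^{-h/8}\le\eta^{a/2}$.
\end{itemize}
As $G=\sum_\lambda G_\lambda$, the proposition follows.\qed

\subsection{Recovering the third component}
In the rest of the section $h=\frac13$, $E\subset\T^3\times I$, and $\tau=\kappa\eta$ with $\kappa\in(0,1]$ fixed.

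\begin{lemma}\label{l:third}
If condition {\rm(iii)} of Theorem \ref{t:K41} holds, then $\|\delta^\tau G\|_{L^2(E)}\to0$.
\end{lemma}

\begin{proof}
Let $u^+=u(\cdot,\cdot+\tau)$ and $V=u^+-u$. The field $V$ is divergence free and solves
\[
\partial_tV+u^+\cdot\nabla V+V\cdot\nabla u+\nabla\delta^\tau p=\nu\Delta V+\delta^\tau f .
\]
Testing with $\chi V$, where $\chi=\chi_E$ is the cutoff of Section \ref{s:rigid-outline}, we find for small $\nu$
\begin{align*}
\nu\int\chi|\nabla V|^2={}&-\int\chi\,V\cdot(V\cdot\nabla)u+\int\frac{|V|^2}2(\partial_t+u^+\cdot\nabla+\nu\Delta)\chi\\
&+\int\delta^\tau p\;V\cdot\nabla\chi+\int\chi\,V\cdot\delta^\tau f .
\end{align*}
By \eqref{timeH} we have $|V|\lesssim\nu^{1/4}$, and so $\|\delta^\tau p\|_2\lesssim\|\delta^\tau(u\otimes u)\|_2\lesssim\nu^{1/4}$. Since $\chi$ is slow, the last three integrals are $O(\nu^{1/4})$. Set $W=\nu^{-1/4}V$. Then $W$ is bounded, $\eta\nabla W=\delta^\tau G$ is bounded in $L^2$, and
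\[
\int\chi|\delta^\tau G|^2=-\int\chi\,W\cdot GW+o(1).
\]
By (iii) and the boundedness of $W$, both $\chi W_1$ and $\chi W_2$ tend to zero in $L^2$. Hence
\begin{equation}\label{W3}
\int\chi|\delta^\tau G|^2=-\int\chi\,W_3^2\,G_{33}+o(1).
\end{equation}

Fix $\varepsilon\in(0,1)$ and let $U=\nu^{-1/4}\sum_{\eta\lambda>\varepsilon}(u_3)_\lambda$. Then
\[
|G_{33}-\eta\partial_3U|\lesssim\varepsilon^{2/3},\qquad|U|\lesssim\varepsilon^{-1/3},\qquad\|\eta\nabla U\|_2\lesssim1 .
\]
We integrate by parts twice, using $\partial_3W_3=-\partial_1W_1-\partial_2W_2$ in between. The terms in which a derivative falls on $\chi$ tend to zero, because $\eta\|\nabla\chi\|_\infty\to0$. Thus
\begin{align*}
\int\chi\,W_3^2\,\eta\partial_3U&=2\sum_{i=1}^2\int\chi\,UW_3\,\eta\partial_iW_i+o(1)\\
&=-2\sum_{i=1}^2\int\chi W_i\;\eta\partial_i(UW_3)+o(1).
\end{align*}
For fixed $\varepsilon$ the function $\eta\nabla(UW_3)$ is bounded in $L^2$, so the last line tends to zero. By \eqref{W3}, $\limsup_{\nu\to0}\int\chi|\delta^\tau G|^2\lesssim\varepsilon^{2/3}$, and $\varepsilon$ is arbitrary. Finally, by \eqref{G3} we may replace $\chi$ by $\mathbf 1_E$.
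\end{proof}

\subsection{Proof of Proposition \ref{p:sweepK}}
Fix $\varepsilon\in(0,1)$ and call $\lambda$ \emph{dissipative} if $\varepsilon\le\eta\lambda\le\varepsilon^{-1}$. The number of such frequencies is bounded independently of $\nu$, and they satisfy $\lambda\le\nu^{-1}$ for small $\nu$. By \eqref{Sinf}, for dissipative $\lambda$,
\begin{equation}\label{Ssmall}
\nu^{1/2}\|S_\lambda\|_\infty\le C_\varepsilon\,\nu^{1/4}.
\end{equation}

Assume (iii), let $\lambda$ be dissipative, and multiply \eqref{taylor} by $\nu^{1/2}$. The left hand side becomes $G_\lambda u$. The first term on the right becomes $-(\tau\lambda)^{-1}K_\lambda*\delta^\tau G$, where $K_\lambda=\lambda^3K(\lambda\,\cdot)$ and $K$ is the Schwartz kernel that recovers a block from the gradient. As $\tau\lambda\ge\kappa\varepsilon$, this term tends to zero in $L^2(E)$ by Lemmas \ref{l:third} and \ref{l:transl}. For the remaining terms we have \eqref{Ssmall} and, for $s\le\tau$, by \eqref{timeH} and \eqref{dt},
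\[
\nu^{1/2}\|\delta^su\|_\infty\|\nabla u_\lambda\|_\infty\le C_\varepsilon\,\nu^{1/4},\qquad\nu^{1/2}\|u\cdot\nabla\delta^su_\lambda\|_\infty\lesssim\nu^{1/2}\tau\lambda^{5/3}\le\kappa\varepsilon^{-5/3}.
\]
Therefore
\[
\limsup_{\nu\to0}\ \max_{\lambda\text{ dissipative}}\|G_\lambda u\|_{L^2(E)}\lesssim\kappa\varepsilon^{-5/3},
\]
with a constant independent of $\kappa$. Since (iii) holds for every $\kappa$, the left hand side is zero. By \eqref{G3}, the other frequencies contribute $O(\varepsilon^{1/36})$ to $\|Gu\|_{L^2(E)}$. Letting $\varepsilon\to0$ we get $\|Gu\|_{L^2(E)}\to0$.

Assume now (i). For dissipative $\lambda$, \eqref{taylor0} and \eqref{Ssmall} give
\[
\nu^{-1/4}|\delta^\tau u_\lambda(t)|\lesssim\frac1\eta\int_0^\tau|G_\lambda(t+s)|\,ds+C_\varepsilon\,\nu^{1/4},
\]
which tends to zero in $L^2(E)$ by Lemma \ref{l:transl}. The same quantity is $\lesssim(\eta\lambda)^{2/3}$ for $\eta\lambda<\varepsilon$, by \eqref{dt}, and $\lesssim(\eta\lambda)^{-1/3}$ for $\eta\lambda>\varepsilon^{-1}$, by \eqref{H}. The spatial average of $\delta^\tau u$ is $O(\tau)$. Hence $\limsup_{\nu\to0}\nu^{-1/4}\|\delta^\tau u\|_{L^2(E)}\lesssim\varepsilon^{1/3}$, and (ii) follows.\qed

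\appendix

\section{Littlewood--Paley estimates}\label{a:LP}

Fix a smooth radial function $\phi$, supported in $\{\frac12\le|\xi|\le2\}$, with $\sum_\lambda\phi(\xi/\lambda)=1$ for $|\xi|\ge1$. The block $g_\lambda$ is obtained from $g$ through the Fourier multiplier $\phi(\xi/\lambda)$, so that $g$ is the sum of its spatial average and of its blocks. Composing this multiplier with one that is smooth and homogeneous of degree $k$ gives the convolution with $\lambda^kK_\lambda$, where $K_\lambda=\lambda^3K(\lambda\,\cdot)$ and $K$ is a Schwartz function with zero integral. In particular, for $1\le p\le\infty$,
\[
\|\nabla g_\lambda\|_p\lesssim\lambda\|g_\lambda\|_p\lesssim\|\nabla g\|_p,\qquad\|g_\lambda\|_p\le\int_{\R^3}|K_\lambda(y)|\,\|\delta_{-y}g\|_p\,dy .
\]

\begin{lemma}\label{l:LP}
Assume \eqref{H} and let $S_\lambda=(\partial_t+u\cdot\nabla)u_\lambda$. Then $\|p_\lambda\|_\infty\lesssim\lambda^{-2h}$ and
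\begin{align}
\|S_\lambda\|_\infty&\lesssim\lambda^{1-h}(\lambda^{-h}+\nu\lambda),\label{Sinf}\\
\|S_\lambda\|_3&\lesssim\lambda^{1-\sigma}(\lambda^{-h}+\nu\lambda)&&\text{if \eqref{S} holds with }0<\sigma\le\tfrac13,\label{S3}\\
\|\partial_tu_\lambda\|_\infty&\lesssim\lambda^{1-h}&&\text{if }\lambda\le\nu^{-1}.\label{dt}
\end{align}
Moreover $\sup_t\|p(t)\|_{C^{2h}}\lesssim1$, and \eqref{timeH} holds.
\end{lemma}

\begin{proof}
By \eqref{NS},
\[
S_\lambda=\big(u\cdot\nabla u_\lambda-(\diver(u\otimes u))_\lambda\big)-\nabla p_\lambda+\nu\Delta u_\lambda+f_\lambda .
\]
Let $K_\lambda$ be the kernel of the block. Since $\diver u=0$, the term in parentheses equals
\[
-\int_{\R^3}\partial_jK_\lambda(y)\,\delta_{-y}u_j\,\delta_{-y}u\,dy .
\]
Next, $p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$. The operator $(-\Delta)^{-1}\partial_i\partial_j$ annihilates constants, as well as $c_iu_j$ and $u_ic_j$ for constant vectors $c$. Hence $p_\lambda$ and $\lambda^{-1}\nabla p_\lambda$ both have the form $\int K^{ij}_\lambda(y)\,\delta_{-y}u_i\,\delta_{-y}u_j\,dy$ with Schwartz kernels $K^{ij}$. We estimate one increment in $L^\infty$, and the other one in $L^\infty$ or in $L^3$. This gives the bound on $p_\lambda$, hence the one on $p$, together with \eqref{Sinf} and \eqref{S3}. The bound \eqref{dt} follows from \eqref{Sinf}.

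For \eqref{timeH} we use $\|\delta^\tau u_\lambda\|_\infty\lesssim\tau\lambda^{1-h}$ if $\lambda\le(\tau+\nu)^{-1}$, and $\|\delta^\tau u_\lambda\|_\infty\lesssim\lambda^{-h}$ otherwise. The spatial average of $u$ is Lipschitz in time because $f$ is bounded.
\end{proof}

\section{Identities for the velocity gradient}\label{a:matrix}

\begin{lemma}
Let $A$ be a traceless $3\times3$ matrix and $\omega=(A_{32}-A_{23},\,A_{13}-A_{31},\,A_{21}-A_{12})$. Let $e$ be a unit vector, $P=\mathrm{Id}-e\otimes e$ and $A_\perp=PAP$. Then
\begin{align}
e\cdot A\omega&=\omega\cdot Ae,\label{m1}\\
|A_\perp|^2&=(e\cdot Ae)^2+(e\cdot\omega)^2-2\,e\cdot(\cof A)e,\label{m2}\\
|A\omega|&\le C|A|\big(|Ae|+|A_\perp|\big),\label{m3}\\
|A|^2&=|\omega|^2-2\tr\cof A .\label{m4}
\end{align}
\end{lemma}

\begin{proof}
We have $(A-A^T)z=\omega\times z$ for all $z$. Hence $A\omega=A^T\omega$, which gives \eqref{m1}. After a rotation we may assume that $e$ is the third coordinate vector. Then \eqref{m2} is the identity
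\[
\sum_{i,j=1}^2A_{ij}^2=(A_{11}+A_{22})^2+(A_{21}-A_{12})^2-2(A_{11}A_{22}-A_{12}A_{21}),
\]
combined with $A_{11}+A_{22}=-A_{33}$. In \eqref{m3}, the third component is controlled by \eqref{m1}. For $i=1,2$ we have $(A\omega)_i=A_{i1}\omega_1+A_{i2}\omega_2+A_{i3}\omega_3$, and each of $A_{i1}$, $A_{i2}$, $\omega_3$ is at most $2|A_\perp|$ in absolute value. Finally $|A|^2=|\omega|^2+\tr A^2$ and $2\tr\cof A=(\tr A)^2-\tr A^2$.
\end{proof}

For a gradient, the cofactor matrix is in divergence form. With the Levi-Civita symbol $\epsilon$,
\begin{equation}\label{m5}
(\cof\nabla u)_{ij}=\tfrac12\,\partial_m\big(\epsilon_{ikl}\,\epsilon_{jmn}\,u_k\,\partial_nu_l\big).
\end{equation}

\section{Localization on measurable sets}

\begin{lemma}\label{l:transl}
Let $E\subset\T^3\times I$ be measurable, and let $F^\nu$ be bounded in $L^3(\T^3\times I')$ for a neighbourhood $I'$ of $I$. Assume that $F^\nu\to0$ in $L^2(E)$. If $K$ is a Schwartz function, $\lambda_\nu\to\infty$ and $s_\nu\to0$, then
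\[
(K_{\lambda_\nu}*F^\nu)(\cdot,\cdot+s_\nu)\to0\qquad\text{in }L^2(E).
\]
\end{lemma}

\begin{proof}
For a space-time translation $z$ with small time component, H\"older's inequality gives
\[
\|F^\nu(\cdot+z)\|_{L^2(E)}\le\|F^\nu\|_{L^2(E)}+C\,|(E+z)\setminus E|^{1/6}.
\]
The last term is bounded and tends to zero as $z\to0$. We take $z=(-y/\lambda_\nu,s_\nu)$, integrate against $|K(y)|\,dy$, and conclude by Minkowski's inequality and dominated convergence.
\end{proof}

\end{document}
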